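\documentclass[aps,twocolumn,nofootinbib,floatfix]{revtex4-1}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Compressed simulation of the Fermi-Hubbard model at any filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Fermi-Hubbard system of $F$ fermions on $n$ sites can in principle be stored in about $\I$ qubits, where $2^{\I}$ is the dimension of its particle-number sector. For one fermion of each spin, Montanaro and Stanisic showed that this compression is compatible with variational circuits of size $\polylog(n)$. However, for general $F$, known encodings that approach $\I$ qubits apply the $\Theta(n)$ terms of the Hamiltonian one at a time. Here we show that, at any filling and on a rectangular lattice of any fixed dimension, a complete Trotter step or layer of the Hamiltonian variational ansatz can be applied exactly using $\I+\polylog(n)$ qubits, ancillas included, and $F\polylog(n)$ gates. The qubit count is optimal up to the additive term, and we prove that the gate count is optimal up to the polylogarithmic factor. We also obtain a tradeoff between ancillas and depth, and an algorithm for time-evolution with similar costs.
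\end{abstract}


\maketitle

\setlength{\parskip}{3pt}

The Fermi-Hubbard model~\cite{hubbard63} is a standard test of whether quantum computers can tell us something new about interacting electrons. Its Hamiltonian is
\be \label{eq:hubbard}
H = -t \sum_{\langle i, j\rangle,\sigma} (a_{i\sigma}^\dag a_{j\sigma} + a_{j\sigma}^\dag a_{i\sigma}) + U \sum_i n_{i\uparrow}n_{i\downarrow},
\ee
where the first sum runs over the edges of a lattice with $n$ sites and over both spins. Trotterised time-evolution and the variational quantum eigensolver (VQE) with the Hamiltonian variational ansatz~\cite{peruzzo14,wecker15,cade20} repeat the same basic step, which is to evolve under each term of $H$ once. We are interested in how many qubits and gates this step needs.

The numbers $N_\uparrow$ and $N_\downarrow$ of fermions of each spin are conserved. Write
\be
F=N_\uparrow+N_\downarrow,\qquad \I=\log\left[\binom{n}{N_\uparrow}\binom{n}{N_\downarrow}\right],
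\ee
with logarithms to base 2. Any representation of this sector needs at least $\I$ qubits. Away from half filling, this can be far fewer than the $2n$ qubits of the usual encodings.

Montanaro and Stanisic~\cite{ms20} considered the sector $N_\uparrow=N_\downarrow=1$. They represented it on $2\lceil\log n\rceil$ qubits, described how to carry out the steps of VQE with $\polylog(n)$ gates, and ran the two-site case on hardware. Their approach has two attractive features. The register is essentially as small as possible, and an ansatz layer costs far fewer gates than there are terms in $H$.

Here we show that both features can be kept for any number of fermions. On a rectangular lattice of fixed dimension, a whole ansatz layer or Trotter step can be implemented exactly with
\be \label{eq:main}
\I+\polylog(n)\ \text{qubits},\qquad F\polylog(n)\ \text{gates}.
\ee
The qubit count includes all workspace. Given $P\polylog(n)$ ancillas, for any $1\le P\le F$, the depth is $(F/P)\polylog(n)$. In particular, $(1+o(1))\I+\polylog(n)$ qubits suffice for polylogarithmic depth. We also show that, already for a chain, an exact Trotter step can require $\Omega(\I)\ge\Omega(F)$ gates however many qubits are available.

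Many encodings that exploit conservation of particle number have been developed~\cite{bravyi17,steudtner18,kirby22,shee22,harrison22,cs25}; see~\cite{chien26} for a recent review and Table~\ref{tab:compare} for a comparison. The closest to our work are the two encodings of Carolan and Schaeffer~\cite{cs25}. The first uses $\I+O(F)$ qubits and $O(\I)$ gates for each term of $H$. The second uses $\I+O(\log n)$ qubits and $O(nF\I)$ gates for each term. Up to logarithmic factors, (\ref{eq:main}) saves a factor of $n$ in gates compared with the first, while removing its $O(F)$ overhead in qubits. It saves a factor of $n^2F$ compared with the second, at the price of polylogarithmic rather than logarithmic workspace. Encodings on the minimum possible number of qubits are also known~\cite{shee22,harrison22}, but their gate counts are exponential in $F$.

A different route is first quantisation~\cite{abrams97}, with one register for the position of each fermion. If doubly occupied sites are located by sorting, a Trotter step then costs $F\polylog(n)$ gates. However, the registers take $F\log n$ qubits, which exceeds $\I$ by at least $\log(N_\uparrow!\,N_\downarrow!)$. At constant density this is a factor $\Theta(\log n)$ too many.

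Finally, our method draws on classical data structures. The representation is a version of P\u{a}tra\c{s}cu's spill-over trees~\cite{patrascu08}, and the circuit resembles in-place merging by recursive block exchange~\cite{dudzinski81}. The new ingredient is a way of halving the problem according to a measure of information content which the quantum gates conserve. This lets a fixed circuit reach every fermion, in superposition, with almost no spare memory and without leaving garbage.

Our results are asymptotic and assume that two-qubit gates can act on any pair of qubits. We have not optimised the polylogarithmic factors, and we report no numerical or hardware experiments.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lll}
Representation & Qubits & Gates\\ \hline
Second quantisation~\cite{bravyi02} & $2n$ & $n$\\
First quantisation~\cite{abrams97} & $\ge F\log n$ & $F$\\
Kirby et al.~\cite{kirby22} & $O(F^2\log^4 n)$ & $nF^2$\\
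Carolan--Schaeffer~\cite{cs25} & $\I+O(F)$ & $nF$\\
Carolan--Schaeffer~\cite{cs25} & $\I+O(\log n)$ & $n^2F^2$\\
Ref.~\cite{ms20} ($F=2$ only) & $O(\log n)$ & $1$\\
This work & $\I+\polylog(n)$ & $F$
\end{tabular}
\end{ruledtabular}
\caption{Cost of one Trotter step on a lattice, for $N_\uparrow=N_\downarrow$. Gate counts omit $\polylog(n)$ factors. Where a reference gives the cost of one term, it has been multiplied by the number of terms.}
\label{tab:compare}
\end{table}

\section{Compressed representation}
\label{sec:rep}

We assume throughout that $1\le N_\sigma\le n/2$, so that $F\le\I\le F\log n$. This loses no generality. If $N_\sigma>n/2$ we exchange particles and holes for that spin, which only changes signs of coefficients in $H$ and adds a constant. A spin with no particles can be omitted.

Number the modes $0,\dots,2n-1$, with the spin-up modes first. A \emph{configuration} $x$ is a set of occupied modes, and $\ket{x}$ is the state obtained from the vacuum by the product of their creation operators, written in increasing order.

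For each spin, arrange its $n$ modes in a binary tree. Each node is an interval of modes. A node of length $u\ge2$ has two children, consisting of its first $u_0=\lfloor u/2\rfloor$ and last $u_1=\lceil u/2\rceil$ modes.

We will describe the contents of a node holding $k$ fermions by an integer. If this were an exact rank below $\binom uk$, passing to the children would involve dividing long integers. Following~\cite{patrascu08}, we use a slightly larger range, chosen so that arithmetic involves only $O(\log n)$ leading bits. Set
\begin{gather}
\gamma=1+1/n,\qquad r=2\lceil\log(n+2)\rceil+1,\nonumber\\
\zeta(u,k)=\binom uk\gamma^{3u-2}.
\end{gather}
Fix a deterministic algorithm that outputs a floating-point number $\tilde\zeta(u,k)$ with $\zeta/\gamma\le\tilde\zeta\le\zeta$. This takes $\polylog(n)$ bit operations, because it is enough to find logarithms of factorials to additive error $O(1/n)$. Arguments of size $O(\log n)$ can be handled directly, and larger ones by $O(\log n)$ terms of Stirling's series~\cite{brent10}. Define
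\begin{gather}
m=\max\{0,\lfloor\log\tilde\zeta\rfloor-r\},\nonumber\\
K=\lfloor\tilde\zeta/2^m\rfloor,\qquad Z=K2^m,
\end{gather}
all of which are functions of $(u,k)$. Then $1\le K<2^{r+1}$ and $Z\le\zeta$. Since $\gamma^{3u}\le e^3<2^r$, we also have
\be \label{eq:mbound}
m(u,k)\le\log\binom uk.
\ee

Consider a node with $u\ge2$ whose first child holds $j$ of its $k$ fermions. Use subscripts 0 and 1 for the parameters of the children, so that $Z_0=Z(u_0,j)$ and $Z_1=Z(u_1,k-j)$. Put
\be
A_j=\left\lceil Z_0Z_1/2^m\right\rceil,\qquad \Sigma_j=\sum_{i<j}A_i,
\ee
with $A_j=0$ if the split $(j,k-j)$ is impossible.

\begin{lem} \label{lem:capacity}
We have $\sum_jA_j\le K$.
\end{lem}

\begin{proof}
Vandermonde's identity gives
\[
\sum_j Z(u_0,j)Z(u_1,k-j)\le\binom uk\gamma^{3u-4}\le\tilde\zeta/\gamma .
\]
If $m=0$, the left side is an integer equal to $\sum_jA_j$, so it is at most $\lfloor\tilde\zeta\rfloor=K$. Otherwise $\rho=\tilde\zeta/2^m$ satisfies $\rho\ge2^r\ge(n+1)(n+2)$. At most $n+1$ terms are rounded up, so
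\[
\sum_jA_j\le\rho-\frac{\rho}{n+1}+n+1\le\rho-1\le K. \qedhere
\]
\end{proof}

We can now define the \emph{code} $c\in\{0,\dots,Z-1\}$ of a node recursively. A leaf has code 0. For any other node, write the codes of its children as $c_i=s_i2^{m_i}+y_i$, where $0\le y_i<2^{m_i}$ and $0\le s_i<K_i$. Then set
\begin{align}
\xi&=y_0+2^{m_0}y_1+2^{m_0+m_1}(s_0+K_0s_1), \label{eq:xi}\\
c&=2^m\Sigma_j+\xi. \label{eq:code}
\end{align}
As $\xi<Z_0Z_1\le2^mA_j$, we have
\be \label{eq:range}
\Sigma_j\le\lfloor c/2^m\rfloor<\Sigma_{j+1},
\ee
and Lemma~\ref{lem:capacity} shows that $c<Z$. Given $k$, the code determines $j$ by (\ref{eq:range}), and hence $\xi$, $c_0$ and $c_1$. By induction, it determines the configuration inside the node. We always write a code in exactly $m+r+1$ bits, least significant first.

Our representation is the isometry $V$ that maps $\ket{x}$ to the computational basis state listing the codes of the two roots. By (\ref{eq:mbound}), it uses at most $\I+2(r+1)=\I+O(\log n)$ qubits. Empty nodes have code 0, so classical encoding and decoding take time $\poly(F,\log n)$.

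\textbf{Related representations.} Equation~(\ref{eq:code}) is a rounded form of enumerative coding~\cite{cover73}, whose exact form was implemented as a quantum circuit by Cleve and DiVincenzo~\cite{cleve96}. The second encoding of~\cite{cs25} also stores an exact rank. The idea of passing only a short ``spill'' $s_i$ up the tree is from~\cite{patrascu08}, and classical updates to such trees were studied in~\cite{li23}. Those classical results assume random access to memory, which a circuit does not have.

\textbf{Two regimes.} For $N_\uparrow=N_\downarrow=1$ we have $\I=2\log n$, and (\ref{eq:main}) recovers the polylogarithmic costs of~\cite{ms20}, although the direct representation used there is smaller. At a fixed density $\nu$ for each spin, (\ref{eq:main}) gives $2nh(\nu)+\polylog(n)$ qubits, where $h$ is the binary entropy. For example, the leading term is about $1.09n$ when $\nu=1/8$. At half filling, no encoding can save more than $O(\log n)$ qubits.

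\section{Variational quantum eigensolver}
\label{sec:vqe}

The operations needed for VQE all consist of gates on disjoint sets of modes. Let $B_0,\dots,B_{E-1}$, with $E\le2n$, partition the modes into blocks, some of which may be empty. A \emph{round} is a product $R=\prod_eG_e$, where each $G_e$ is a unitary on the modes of $B_e$ that conserves the number of fermions of each spin and fixes the vacuum. Write
\[
\Omega(a,b)=B_a\cup\dots\cup B_{b-1}.
\]
For $w\ge\log 2n$, we call the round \emph{$w$-regular} if the following hold.
\begin{enumerate}
\item Every block has at most $w$ modes.
\item Every $\Omega(0,e)$ is a union of at most $w$ intervals, whose endpoints can be computed from $e$ by a Boolean circuit of size $w$.
\item There is a quantum circuit of size $w$ which, controlled on $e$, applies $G_e$ to qubits holding the occupation numbers of $B_e$ in increasing order. Any ancillas are returned to $\ket0$.
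\end{enumerate}
The third condition refers to the Jordan-Wigner representation of the block alone. Signs due to fermions outside the block will be dealt with by our circuit.

\begin{thm} \label{thm:main}
For every $w$-regular round $R$ and every $1\le P\le F$, there is a circuit $\widetilde R$ such that
\[
\widetilde R\,(V\ket\psi\otimes\ket0)=VR\ket\psi\otimes\ket0
\]
for all states $\ket\psi$ in the sector. It has $P\poly(w)$ ancillas, $F\poly(w)$ one- and two-qubit gates, and depth $(F/P)\poly(w)$.
\end{thm}

We prove this in Section~\ref{sec:impl}. First we check that it covers each part of VQE, with $w=\polylog(n)$. Take a rectangular lattice of fixed dimension $D$, with open or periodic boundaries, and number its sites lexicographically.

\textbf{The ansatz.} Evolution under the onsite terms is a round with $B_e=\{e,n+e\}$. Each $\Omega(0,e)$ consists of two intervals.

Now consider an axis of length $L$, along which neighbouring sites have numbers differing by $d$. Its edges split into at most three matchings: those starting at an even coordinate, those starting at an odd coordinate, and those that wrap around. Each matching pairs a lower mode $i$ with an upper mode $i+d'$, where $d'=d$, or $d'=(L-1)d$ for the last matching. Take $B_e=\{e,e+d'\}$ if $e$ is a lower mode and $B_e=\emptyset$ if it is an upper mode. If $e$ is unmatched, take $B_e=\{e\}$ with the identity gate. Then
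\[
\Omega(0,e)=[0,e)\cup\{i+d': i\text{ lower},\ e-d'\le i<e\}.
\]
The lower modes occur in runs separated by at least $d'$ other modes. The window $[e-d',e)$ therefore meets at most one run, and $\Omega(0,e)$ again consists of at most two intervals.

In every case $G_e$ is a single two-qubit gate. An ansatz layer or first-order Trotter step is thus a product of at most $3D+1$ regular rounds, and Theorem~\ref{thm:main} gives (\ref{eq:main}).

\textbf{Measurements.} The onsite energy and the double occupancy are obtained by measuring every qubit and decoding the result classically. To measure the hopping energy of a matching, we first apply one more round with the same blocks, as in~\cite{cade20}. Its gates act as a Hadamard on the span of $\ket{10}$ and $\ket{01}$, and as the identity on $\ket{00}$ and $\ket{11}$. This turns each term $a_i^\dag a_j+a_j^\dag a_i$ into $n_i-n_j$.

\textbf{The initial state.} The ansatz starts from a ground state of $H$ at $U=0$. Suppose that the lattice is periodic and its sides are powers of two. Such a state is then obtained from a configuration of occupied momenta by the fermionic Fourier transform (see e.g.~\cite{ferris14}). The encoded configuration is prepared by $X$ gates.

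On a single fermion, the transform is a circuit of $O(\log^2n)$ two-qubit gates on the bits of the site number, with no ancillas. The second quantisation of each such gate is a round. Its blocks consist of four modes that differ only in the two bits concerned, and the remaining bits form the label $e$. A range $[0,e)$ of labels splits into at most $\log 2n$ ranges, each specified by fixing some leading bits. Each of these contributes at most four intervals of modes, so the round is regular.

For these lattices, a complete run of VQE with $\ell\ge1$ layers therefore takes $\I+\polylog(n)$ qubits and $\ell F\polylog(n)$ gates. Its outcome distribution is exactly that of the uncompressed algorithm, so the number of layers and samples required is unchanged.

\section{Implementation of a round}
\label{sec:impl}

In this section $\tO(\cdot)$ hides factors of $\poly(w)$, which include all factors of $\polylog(n)$.

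The plan is to divide the blocks into two groups, move their compressed descriptions into the two halves of the register, and recurse. The difficulty is that the circuit is fixed, whereas the lengths of these descriptions depend on the configuration and are changed by the gates. We therefore start by finding a bound on the lengths that the gates do not change.

\subsection{Weights and stores}

Let $\nu_\sigma=N_\sigma/n$. Give an occupied mode of spin $\sigma$ the weight $\log(1/\nu_\sigma)$ and an empty one the weight $\log(1/(1-\nu_\sigma))$, both rounded up to a multiple of $2^{-r}$. For a set $\Omega$ of modes, let $\mu_x(\Omega)$ be its total weight in configuration $x$. This has four useful properties.

(a) It is additive over disjoint sets and, for fixed $\Omega$, depends only on the number of fermions of each spin in $\Omega$.

(b) It is at least the number of fermions in $\Omega$, because $\nu_\sigma\le1/2$.

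(c) A node $v$ of length $u$ holding $k$ fermions satisfies $m(u,k)\le\mu_x(v)$. This follows from (\ref{eq:mbound}) and $\binom uk\nu_\sigma^k(1-\nu_\sigma)^{u-k}\le1$.

(d) The weight $W_0$ of the set of all modes is the same throughout the sector, and
\be \label{eq:W0}
F\le W_0\le\I+2\log(n+1)+1.
\ee
Indeed, $N_\sigma$ is the most likely value of a binomial variable with parameters $(n,\nu_\sigma)$, so it has probability at least $1/(n+1)$. Rounding adds at most $2n2^{-r}\le1$.

A \emph{cut} of $\Omega$ is an ordered list of disjoint tree nodes, called \emph{pieces}, whose union is $\Omega$. The \emph{canonical} cut lists the maximal nodes contained in $\Omega$, in increasing order. Each of these is a root, or a child of a node that straddles a boundary of $\Omega$. The set $\Omega(a,b)=\Omega(0,b)\setminus\Omega(0,a)$ is a union of at most $2w$ intervals, so its canonical cut has $O(w\log n)$ pieces. Every cut used below has at most $p$ pieces, for a fixed $p=O(w\log n)$.

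A \emph{$W$-store} holds a configuration on a set $\Omega$ with $\mu_x(\Omega)\le W$, relative to some cut. It has two parts.
\begin{itemize}
\item The \emph{directory}, of $\tO(1)$ qubits, lists the pieces and the number of fermions in each, padded with blanks.
\item The \emph{memory}, of $S(W)=\lceil W\rceil+p(r+1)$ qubits, contains the codes of the pieces in the same order, followed by zeros.
\end{itemize}
By (a) and (c), the codes always fit. Their positions can be computed from the directory. We call a store canonical if its cut is canonical.

A store represents the fermionic state whose creation operators are ordered first by the position of their piece in the cut, and then increasingly within each piece. In particular, a canonical store represents $\ket{x}$.

\subsection{Operations on a store}

Fix $1\le P\le W\le W_0$. We call an operation on a $W$-store \emph{cheap} if it uses $\tO(W)$ gates, depth $\tO(W/P)$, and $\tO(P)$ ancillas that are returned to $\ket0$. A sequence of $\tO(1)$ cheap operations is cheap.

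We use two standard facts about reversible computation~\cite{bennett73}. A function with a Boolean circuit of size $\tO(1)$ can be computed into a fresh register, and later erased, with $\tO(1)$ gates. An injective map can be applied in place at this cost if both it and its inverse have such circuits.

\begin{lem} \label{lem:exchange}
Given positions $a\le b\le c$ in control registers, it is cheap to exchange the substrings $[a,b)$ and $[b,c)$ of a memory of $S=\tO(W)$ qubits.
\end{lem}

\begin{proof}
The exchange is obtained by reversing $[a,b)$, then $[b,c)$, then $[a,c)$. To reverse $[a,b)$, shift the memory cyclically so that position $h=\lfloor(a+b)/2\rfloor$ moves to 0. The required map is now $i\mapsto-i$ if $a+b$ is odd, and $i\mapsto-1-i$ if it is even, with positions taken modulo $S$. Each of these is a fixed set of disjoint swaps. We apply the swap indexed by $i\ge0$ if the parity is correct and $i<b-h$, and then undo the shift.

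The shift by $h$ is a product of $O(\log S)$ fixed cyclic shifts controlled by the bits of $h$. Each fixed shift is a product of two reflections. In total we have $O(\log S)$ sets of disjoint swaps, and the condition for each swap takes $\tO(1)$ gates to evaluate. Making $P$ copies of the control registers, in depth $O(\log P)$, lets us perform $P$ swaps at a time.
\end{proof}

In particular, a field of $\tO(1)$ bits at a computed position can be brought to the front of the memory, modified there, and put back.

\begin{lem} \label{lem:open}
It is cheap to \emph{open} a piece specified by a control register, that is, to replace it in the cut by its two children. This does not change the state represented.
\end{lem}

\begin{proof}
Let the piece hold $k$ fermions. By (b), $k\le W$. Each $A_i$ is an integer below $2^{r+1}$ that can be computed with $\tO(1)$ gates. For any $i\le k$ held in a register, it is therefore cheap to compute $\Sigma_i$. We use $P$ accumulators, each responsible for at most $\lceil W/P\rceil$ fixed indices $i'$. Each term $A_{i'}$ is computed, added if $i'<i$, and erased. We then sum the accumulators in a binary tree, copy the result, and erase the accumulators.

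Let $s=\lfloor c/2^m\rfloor$ be the leading $r+1$ bits of the code. By (\ref{eq:range}), the number $j$ of fermions in the first child is the largest $i\le k$ with $\Sigma_i\le s$. Find it by binary search, copy it, and reverse the search. Then subtract $\Sigma_j$ from $s$. By (\ref{eq:code}), the field now contains $\xi$.

Since $\xi<2^{m_0+m_1+2r+2}$, we can change the length of the field to $m_0+m_1+2r+2$ by moving high-order zeros to or from the end of the memory. This is the combined length of the children's codes, so there is room. By (\ref{eq:xi}), the leading $2r+2$ bits now hold $s_0+K_0s_1$. Replace them in place by $(s_0,s_1)$, and exchange $y_1$ with $s_0$. The field then reads $y_0,s_0,y_1,s_1$, which is $c_0$ followed by $c_1$.

All the positions used are functions of the directory and $j$, so they can be erased after use. Finally, replace the old directory entry and $j$ by the two new entries, which is an invertible map on $\tO(1)$ bits. The order of the modes has not changed, so there is no sign.
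\end{proof}

\begin{lem} \label{lem:regroup}
Given labels $a\le e<b$ in control registers, it is cheap to convert a canonical store of $\Omega(a,b)$ into a store representing the same state, whose cut consists of
\begin{enumerate}
\item the canonical cut of $\Omega(a,e)$;
\item the individual modes of $B_e$, in increasing order;
\item the canonical cut of $\Omega(e+1,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every target piece is a node contained in $\Omega(a,b)$, so it lies within a piece of the initial cut. Repeatedly open the first piece that is not a target piece. Each target piece continues to lie within a current piece, and each opening adds one piece. We therefore reach the target pieces after at most $p$ openings.

At most $p^2$ exchanges of neighbouring pieces then put them in the required order. When exchanging pieces holding $k$ and $k'$ fermions, we exchange their codes by Lemma~\ref{lem:exchange}, swap their directory entries, and apply the phase $(-1)^{kk'}$. This is the sign incurred by reordering the creation operators.

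The sequence of operations depends only on $a$, $e$ and $b$. By regularity it can be computed, and afterwards erased, with $\tO(1)$ gates. We pad it with idle steps to a fixed length.
\end{proof}

\subsection{The recursive circuit}

We define a circuit $\mathcal A(W)$ whose input is a pair of labels $a\le b$ and a canonical $W$-store of $\Omega(a,b)$. It will apply $\prod_{a\le e<b}G_e$ and leave the labels unchanged.

If $W<1$, then by (b) there are no fermions present. Every $G_e$ fixes the vacuum, so $\mathcal A(W)$ does nothing. Otherwise it performs the following steps. (When $a=b$, the store is empty, both recursive calls receive empty ranges, and all other operations are switched off.)

\begin{enumerate}
\item Compute the largest $e\in[a,b)$ such that
\be \label{eq:median}
\mu_x(\Omega(a,e))\le W/2.
\ee
This is done by binary search. To test a label, apply Lemma~\ref{lem:regroup}, evaluate the weight from the directory, record the comparison, and undo Lemma~\ref{lem:regroup}. Copy out $e$ and reverse the search.

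\item Apply Lemma~\ref{lem:regroup} with this $e$. Separate the result into canonical $(W/2)$-stores of $\Omega(a,e)$ and $\Omega(e+1,b)$, and qubits holding the occupation numbers of $B_e$.

\item Apply $G_e$ to those qubits, and apply $\mathcal A(W/2)$ to each of the two stores.

\item Reverse step 2.

\item Erase $e$ by reversing step 1.
\end{enumerate}

\textbf{Step 2 is possible.} The first store has weight at most $W/2$ by (\ref{eq:median}). If $e=b-1$, the second is empty. Otherwise the maximality of $e$ gives $\mu_x(\Omega(a,e+1))>W/2$, so by additivity the second has weight below $W/2$.

To separate the stores, extend the memory to $2S(W/2)$ qubits by appending at most $p(r+1)+1$ ancillas. The codes of the modes of $B_e$ consist of zeros. One exchange with a string of zeros moves the codes for $\Omega(e+1,b)$ to the start of the second half of the memory. Distributing the directory entries is an invertible map on $\tO(1)$ bits. Step 2 is therefore cheap, and occupies only $\tO(1)$ additional qubits while the recursive calls run.

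\textbf{Correctness.} We use induction on the depth of the recursion. By linearity, we may fix $a$ and $b$, and the number of fermions of each spin in every block. Every $G_e$ preserves the resulting subspace. By (a), the weight of any union of blocks is constant on this subspace. Hence so is the label $e$ found in step 1.

After step 2, the three registers represent the input state with the modes ordered as $\Omega(a,e)$, $B_e$, $\Omega(e+1,b)$. An operator of even fermionic parity on one of these consecutive groups acts only on the corresponding register, exactly as if the other modes were absent. All our gates are even. By the induction hypothesis, step 3 therefore applies $\prod_{a\le e'<b}G_{e'}$.

The output lies in the same subspace as the input. It is thus the image under step 2 of the desired superposition of canonical stores, with the same value of $e$. Step 4 produces this superposition. The condition (\ref{eq:median}) selects the same $e$ as before, so step 5 returns that register to $\ket0$. No garbage remains.

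\textbf{Cost.} The register used by $V$ has at least $\I$ qubits and contains the codes of the two roots. By (\ref{eq:W0}), adding $\tO(1)$ ancillas and writing a fixed directory turns it into a canonical $W_0$-store of all the modes. We apply $\mathcal A(W_0)$ with $a=0$ and $b=E$, and then clear the directory.

The recursion has $O(\log W_0)$ levels. At level $l$ there are $2^l$ calls, each using $\tO(W_0/2^l)$ gates outside its own recursive calls. The total is $\tO(W_0)=\tO(F)$.

For the depth and the ancillas, we may assume that $P$ is a power of two. At each level $l<\log P$, run all $2^l$ calls in parallel, giving each the parameter $P/2^l$ in the definition of a cheap operation. Each such level takes depth $\tO(W_0/P)$ and $\tO(P)$ ancillas.

This leaves $P$ independent calls to $\mathcal A(W_0/P)$, which also run in parallel. Within each of them, run the recursive calls one after the other and reuse the ancillas. Only one call per level is then active, so each of the $P$ calls needs $\tO(1)$ ancillas and depth $\tO(W_0/P)$. This completes the proof of Theorem~\ref{thm:main}. \qed

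\section{General complexity considerations}
\label{sec:general}

We now apply the construction beyond VQE and beyond lattices, and then show that its gate count cannot be substantially improved.

\subsection{Time-evolution}

Haah, Hastings, Kothari and Low~\cite{haah18} simulate a lattice Hamiltonian for time $T$ and to error $\epsilon$ using $O(n)$ qubits and $nT\polylog(nT/\epsilon)$ gates. Their algorithm can be run in our representation.

\begin{prop}
Fix $D$, $t$ and $U$, and take open boundaries. For $T\ge1$, the evolution $e^{-iHT}$ can be implemented on the sector to error $\epsilon$ with $\I+\polylog(nT/\epsilon)$ qubits and $FT\polylog(nT/\epsilon)$ gates.
\end{prop}

\begin{proof}
Let $H_X$ be the sum of the terms supported in a region $X$. By~\cite[Lemma 6]{haah18}, for disjoint regions $A,B,C$ and $|\tau|\le1$, the operator $e^{-i\tau H_{A\cup B\cup C}}$ differs in norm from
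\[
e^{-i\tau H_{A\cup B}}\,e^{i\tau H_B}\,e^{-i\tau H_{B\cup C}}
\]
by $O(ne^{-\kappa\,\mathrm{dist}(A,C)})$, for a constant $\kappa>0$. The proof uses only a Lieb-Robinson bound, which also holds for even fermionic interactions~\cite{nsy18}.

Applying this repeatedly along one axis, as in~\cite{haah18}, replaces the evolution by three products of evolutions on disjoint slabs. Do the same along each axis in turn. Each of the $\lceil T\rceil$ time steps is then approximated, to error $\epsilon/(2\lceil T\rceil)$, by $3^D$ rounds. The blocks of each round form a grid of boxes of side at most $\lambda=O(\log(nT/\epsilon))$. Each gate is the identity or a forward or backward evolution of its box, so it conserves both particle numbers and fixes the vacuum. With the boxes numbered lexicographically, every $\Omega(0,e)$ is a union of $O(\lambda^{D-1})$ intervals.

The Hamiltonian of a box is a sum of $\poly(\lambda)$ Pauli operators. Its evolution can be implemented to error $\eta$ with $\poly(\lambda,\log(1/\eta))$ gates~\cite{berry15}. The circuit $\mathcal A(W_0)$ contains $O(W_0)$ uses of the controlled gate $G_e$. Replacing the exact gates by these approximations one at a time adds total error $O(TW_0\eta)$, so $\eta=\epsilon/\poly(nT)$ suffices. The costs are those of Theorem~\ref{thm:main} with $P=1$ and $w=\polylog(nT/\epsilon)$.
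\end{proof}

\subsection{Arbitrary interaction graphs}

Ref.~\cite{ms20} also treats sparse graphs that are not lattices, by splitting them into efficiently computable matchings. Such matchings need not satisfy our condition on intervals. We can remove that condition at the cost of one more factor of $F$.

\begin{prop}
Suppose that condition 2 of regularity is replaced by the existence of Boolean circuits of size $w$ that find the label of the block containing a given mode, and list the modes of a given block. Then the round can be implemented exactly with $\poly(w)$ ancillas and $F^2\poly(w)$ gates.
\end{prop}

\begin{proof}
Let $C(e)$ be the number of fermions in blocks with labels below $e$. To compute it, run the circuit of Section~\ref{sec:impl} with $P=1$ and with each mode as its own block. In place of a gate on mode $i$, increment a shared counter if $i$ is occupied and its original label is below $e$. This operation preserves occupation numbers and does nothing to an empty mode, so the same proof applies. The cost is $\tO(F)$.

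For $f=1,\dots,F$, use binary search to find the largest $e$ with $C(e)<f$. This is the block containing the $f$'th fermion, when the fermions are ordered by label. If $C(e)=f-1$, open and reorder pieces as in Lemma~\ref{lem:regroup} to bring the modes of $B_e$ to the front of the cut, apply $G_e$, and undo the reordering and openings. Then erase $e$ and the result of the test, which is possible because $G_e$ does not change the function $C$. Every occupied block receives its gate exactly once, and each value of $f$ costs $\tO(F)$ gates.
\end{proof}

We do not know whether $F\polylog(n)$ gates suffice for such graphs with only polylogarithmic workspace.

\subsection{Optimality}

The need for $\I$ qubits follows from counting dimensions. A similar count applies to gates, even when the number of qubits is unrestricted. Consider an open chain with sites $0,\dots,n-1$, where $n$ is odd. Let $R_0$ and $R_1$ be the rounds that apply $\exp[i\frac\pi2(a_{j\sigma}^\dag a_{j+1,\sigma}+a_{j+1,\sigma}^\dag a_{j\sigma})]$ for both spins, and for all even and all odd $j<n-1$ respectively.

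\begin{prop}
In any isometric encoding of the sector, if $R_0$ and $R_1$ are each implemented exactly by at most $g$ one- and two-qubit gates, then $g\ge\I/16$.
\end{prop}

\begin{proof}
The two circuits together touch at most $4g$ qubits, so they generate an algebra of dimension at most $4^{4g}$. They preserve the encoded sector, and restricting to it maps this algebra onto the algebra $\mathcal R$ generated by $R_0$ and $R_1$.

Let $\Pi_j=(-1)^{n_{j\uparrow}+n_{j\downarrow}}$. The square of each gate is the parity operator of its two modes, and $R_1$ acts on every site except 0. Hence $R_1^2=(-1)^F\Pi_0$. Conjugation by a gate exchanges the occupation numbers of its two modes. Conjugating $\Pi_0$ alternately by $R_0$ and $R_1$ therefore gives $\Pi_1,\Pi_2,\dots$ in turn. The inverse of a finite-dimensional unitary is a polynomial in it, so all the $\Pi_j$ belong to $\mathcal R$, as do the projectors onto their joint eigenspaces.

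Once the configuration of one spin is fixed, the eigenvalues of the $\Pi_j$ determine the configuration of the other. The number of nonzero projectors is thus at least $\max_\sigma\binom n{N_\sigma}\ge2^{\I/2}$. They are linearly independent, so $4^{4g}\ge2^{\I/2}$.
\end{proof}

Each of $R_0$ and $R_1$ is an ansatz layer whose other angles are zero. Since $\I\ge F$, no encoding can implement general ansatz layers exactly with fewer gates than (\ref{eq:main}) by more than a polylogarithmic factor.

\begin{thebibliography}{99}

\bibitem{hubbard63} J. Hubbard, Electron correlations in narrow energy bands, Proc. R. Soc. Lond. A \textbf{276}, 238 (1963).

\bibitem{peruzzo14} A. Peruzzo et al., A variational eigenvalue solver on a photonic quantum processor, Nat. Commun. \textbf{5}, 4213 (2014).

\bibitem{wecker15} D. Wecker, M. B. Hastings and M. Troyer, Progress towards practical quantum variational algorithms, Phys. Rev. A \textbf{92}, 042303 (2015).

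\bibitem{cade20} C. Cade, L. Mineh, A. Montanaro and S. Stanisic, Strategies for solving the Fermi-Hubbard model on near-term quantum computers, Phys. Rev. B \textbf{102}, 235122 (2020).

\bibitem{ms20} A. Montanaro and S. Stanisic, Compressed variational quantum eigensolver for the Fermi-Hubbard model, arXiv:2006.01179 (2020).

\bibitem{bravyi17} S. Bravyi, J. M. Gambetta, A. Mezzacapo and K. Temme, Tapering off qubits to simulate fermionic Hamiltonians, arXiv:1701.08213 (2017).

\bibitem{steudtner18} M. Steudtner and S. Wehner, Lowering qubit requirements for quantum simulations of fermionic systems, arXiv:1712.07067 (2017).

\bibitem{kirby22} W. Kirby, B. Fuller, C. Hadfield and A. Mezzacapo, Second-quantized fermionic operators with polylogarithmic qubit and gate complexity, PRX Quantum \textbf{3}, 020351 (2022).

\bibitem{shee22} Y. Shee, P.-K. Tsai, C.-L. Hong, H.-C. Cheng and H.-S. Goan, Qubit-efficient encoding scheme for quantum simulations of electronic structure, Phys. Rev. Research \textbf{4}, 023154 (2022).

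\bibitem{harrison22} B. Harrison, D. Nelson, D. Adamiak and J. Whitfield, Reducing the qubit requirement of Jordan-Wigner encodings of $N$-mode, $K$-fermion systems from $N$ to $\lceil\log_2\binom NK\rceil$, arXiv:2211.04501 (2022).

\bibitem{cs25} J. Carolan and L. Schaeffer, Succinct fermion data structures, Proc. ITCS (2025), arXiv:2410.04015.

\bibitem{chien26} R. W. Chien et al., Putting fermions onto a digital quantum computer, arXiv:2602.07151 (2026).

\bibitem{abrams97} D. S. Abrams and S. Lloyd, Simulation of many-body Fermi systems on a universal quantum computer, Phys. Rev. Lett. \textbf{79}, 2586 (1997).

\bibitem{patrascu08} M. P\u{a}tra\c{s}cu, Succincter, Proc. FOCS, 305 (2008).

\bibitem{dudzinski81} K. Dudzi\'nski and A. Dydek, On a stable minimum storage merging algorithm, Inf. Process. Lett. \textbf{12}, 5 (1981).

\bibitem{bravyi02} S. Bravyi and A. Kitaev, Fermionic quantum computation, Ann. Phys. \textbf{298}, 210 (2002).

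\bibitem{brent10} R. P. Brent and P. Zimmermann, \emph{Modern Computer Arithmetic} (Cambridge University Press, 2010), Chapter 4.

\bibitem{cover73} T. M. Cover, Enumerative source encoding, IEEE Trans. Inf. Theory \textbf{19}, 73 (1973).

\bibitem{cleve96} R. Cleve and D. P. DiVincenzo, Schumacher's quantum data compression as a quantum computation, Phys. Rev. A \textbf{54}, 2636 (1996).

\bibitem{li23} T. Li, J. Liang, H. Yu and R. Zhou, Dynamic ``Succincter'', Proc. FOCS (2023).

\bibitem{ferris14} A. J. Ferris, Fourier transform for fermionic systems and the spectral tensor network, Phys. Rev. Lett. \textbf{113}, 010401 (2014).

\bibitem{bennett73} C. H. Bennett, Logical reversibility of computation, IBM J. Res. Dev. \textbf{17}, 525 (1973).

\bibitem{haah18} J. Haah, M. B. Hastings, R. Kothari and G. H. Low, Quantum algorithm for simulating real time evolution of lattice Hamiltonians, Proc. FOCS, 350 (2018), arXiv:1801.03922.

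\bibitem{nsy18} B. Nachtergaele, R. Sims and A. Young, Lieb-Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems, Contemp. Math. \textbf{717}, 93 (2018).

\bibitem{berry15} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari and R. D. Somma, Simulating Hamiltonian dynamics with a truncated Taylor series, Phys. Rev. Lett. \textbf{114}, 090502 (2015).

\end{thebibliography}

\end{document}
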